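\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

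\begin{document}

\title{Blocks Shared by Different Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro and Willems conjectured that a set of irreducible characters of a finite group which is a block for two different primes has only one element. This is known to fail for the primes $5$ and $7$. We prove it for all finite groups whenever one of the primes is greater than $47$, and we reduce the remaining cases to a question on finitely many character tables.
\end{abstract}

\maketitle

\section{Introduction}

Each prime $p$ partitions the irreducible complex characters of a finite group into $p$-blocks, and the partitions given by two primes seldom have a part in common. They do when some character has defect zero for both primes. In 1997, G. Navarro and W. Willems \cite{NW} proposed that nothing else can happen.

\begin{conjA}
Let $G$ be a finite group and let $p$ and $q$ be different primes. If $B_p$ is a $p$-block and $B_q$ is a $q$-block of $G$ with $\Irr(B_p)=\Irr(B_q)$, then $|\Irr(B_p)|=1$.
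\end{conjA}

Conjecture A is known for solvable groups \cite{NW}, for principal blocks \cite{BNOT}, for the symmetric groups \cite{OS} and for their double covers \cite{BO}. (See also \cite{BZ}.) It is not true as it stands. C. Bessenrodt found that the five characters of $6.\alt_7$ over a faithful character of the center, of degrees $6,6,24,24,36$, form both a $5$-block and a $7$-block (see \cite{BNOT}). This left open whether the example is an accident of small primes, or whether there are similar ones for arbitrarily large primes. As far as we know, there was no pair of primes for which the conjecture had been proved for all finite groups.

\medskip

Our main result answers this question. Its proof relies on the Classification of Finite Simple Groups.

\begin{thmB}
Conjecture A holds for all finite groups if $\max\{p,q\}>47$.
\end{thmB}

For arbitrary primes, we show that every counterexample comes from one of finitely many simple groups. Let $\cS$ consist of the $26$ sporadic groups, the Tits group, and the following eleven groups with exceptional Schur multiplier:
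\begin{gather*}
\PSL_3(4),\quad \PSU_4(3),\quad \PSU_6(2),\quad \Sp_6(2),\quad \Omega_7(3),\quad \Omega_8^+(2),\\
\mathrm{G}_2(3),\quad \mathrm{G}_2(4),\quad \mathrm{F}_4(2),\quad {}^2\mathrm{E}_6(2),\quad {}^2\mathrm{B}_2(8).
\end{gather*}

\begin{thmC}
Suppose that Conjecture A fails for the group $G$ and the primes $p$ and $q$. Then $G$ has a simple section $S$ of order divisible by $pq$ such that either $S\in\cS$, or $S\cong\alt_7$ and $\{p,q\}=\{5,7\}$.
\end{thmC}

For groups of Lie type we prove more, since we can also control the inclusions between blocks.

\begin{thmD}
Let $\bG$ be a simple algebraic group of simply connected type in characteristic $r$, let $F$ be a Steinberg endomorphism such that $\bG^F$ is quasisimple, and let $L$ be a quotient of $\bG^F$ by a central subgroup. Let $p$ and $q$ be different primes. If a $p$-block of $L$ of positive defect is contained in a $q$-block of $L$, then $q=r$.
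\end{thmD}

Our starting point is an idea of Navarro, Rizo and Schaeffer Fry \cite[Section 2]{NRS}, who compare the height zero characters of two principal blocks. In a simple group of Lie type, they take a semisimple character labeled by a non-trivial $p$-element of the dual group. It lies in the principal $p$-block, while the Brou\'e--Michel theorem keeps it, and its images under automorphisms, out of the principal $q$-block. They then transport this character through a minimal normal subgroup. We show in Proposition \ref{prop:series} that \emph{every} $p$-block of positive defect contains characters that can play this role. For the transport, we replace the minimal normal subgroup by the generalized Fitting subgroup, and we perform the classical reductions of Fong for both primes at once.

\medskip

We fall short of deciding Conjecture A when both primes are at most $47$. By Theorem \ref{thm:reduction}, it would be enough to compare the blocks of the covering groups of the members of $\cS$. This is a finite computation with character tables, which we have not carried out. In particular, we do not claim that $\{5,7\}$ is the only pair for which the conjecture fails.

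\section{Theorems B and C}\label{sec:reduction}

Here we deduce Theorems B and C from a statement on quasisimple groups. From now on $p$ and $q$ are different primes, and we identify a block with its set of irreducible complex characters. If $b$ is a block of $G$, we write
\[
[b]=\bigcup_{\alpha\in\Aut(G)}b^\alpha .
\]
We call a quasisimple group $L$ \emph{$\{p,q\}$-critical} if $|\zent L|$ is coprime to $pq$ and $L$ has a $p$-block $b_p$ and a $q$-block $b_q$, not both of defect zero, such that $[b_p]=[b_q]$. The next result is proved in Section \ref{sec:simple}.

\begin{thm}\label{thm:simple}
Let $L$ be $\{p,q\}$-critical and let $S=L/\zent L$. Then $pq$ divides $|S|$, and either $S\in\cS$, or $L\cong 6.\alt_7$ and $\{p,q\}=\{5,7\}$.
\end{thm}

We use three standard facts on the $\ell$-blocks of a finite group $G$, where $\ell$ is a prime.
\begin{enumerate}[(B1)]
\item If $N\trianglelefteq G$, then the characters of $N$ that lie under the members of a block of $G$ form the union of a $G$-orbit of blocks of $N$ \cite[9.2--9.4]{Nav}.
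\item If $N$ is a normal $\ell'$-subgroup of $G$, then every block of $G/N$ is a block of $G$ \cite[Theorem 9.9(c)]{Nav}.
\item If $b$ is a block of $G$, $x$ is $\ell$-regular and $y$ is $\ell$-singular, then $\sum_{\chi\in b}\chi(x)\overline{\chi(y)}=0$ \cite[Corollary 3.7]{Nav}. In particular, $|G|_\ell$ divides $\sum_{\chi\in b}\chi(1)^2$.
\end{enumerate}

\begin{lem}\label{lem:orbit}
Let $b$ be an $\ell$-block of $G$ whose characters are all conjugate under $\Aut(G)$. Then $b$ has defect zero. Consequently, if $[b_p]=[b_q]$ and one of these two blocks has defect zero, then so does the other.
\end{lem}

\begin{proof}
Let $G_\ell$ be the set of $\ell$-elements of $G$. By hypothesis, neither $\chi(1)$ nor $c=\sum_{1\ne x\in G_\ell}\chi(x)$ depends on $\chi\in b$. By (B3) we have $|b|\chi(1)c=0$, so $c=0$ and $\chi(1)=\sum_{x\in G_\ell}\chi(x)$. This sum is divisible by $|G|_\ell$, by a theorem of Frobenius (see \cite[Section 11.2]{Ser}). Hence $b$ has defect zero. For the last assertion, note that if $b_p$ has defect zero, then $[b_p]$ is a single $\Aut(G)$-orbit of characters.
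\end{proof}

For one prime, the following lemma is a form of the second Fong reduction. We include a proof because we need one group that works for both primes.

\begin{lem}\label{lem:fong}
Let $N\trianglelefteq T$, and suppose that $\theta\in\Irr(N)$ is $T$-invariant and has defect zero for $p$ and for $q$. Then there are a finite central extension $T^*$ of $T/N$ and an injection $\Irr(T|\theta)\to\Irr(T^*)$ which, for $\ell\in\{p,q\}$, maps every $\ell$-block of $T$ over $\theta$ onto an $\ell$-block of $T^*$.
\end{lem}

\begin{proof}
Let $\ell\in\{p,q\}$ and let $H/N$ be a Sylow $\ell$-subgroup of $T/N$. The unique $\ell$-block of $H$ over $\theta$ has a defect group $D$ with $DN=H$ and $D\cap N=1$, by \cite[9.6 and 9.17]{Nav}. If $\psi$ has height zero in this block, then $\psi(1)_\ell=|N|_\ell=\theta(1)_\ell$. Since $\psi(1)/\theta(1)$ is a power of $\ell$, we see that $\psi$ extends $\theta$.

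It follows that the class in $H^2(T/N,\mathbb C^\times)$ associated with $\theta$ has order $m$ coprime to $pq$ (see \cite[Chapter 11]{Isa}). Hence there is a projective representation $\mathcal P$ of $T$ associated with $\theta$ whose factor set $\alpha$ takes values in the group $Z$ of $m$-th roots of unity. Let $\widehat T$ be the set $T\times Z$ with multiplication
\[
(g,z)(h,z')=(gh,\alpha(g,h)zz').
\]
Then $N=N\times1$ is normal in $\widehat T$, and $(g,z)\mapsto z\mathcal P(g)$ is a representation whose character $\widehat\theta$ extends $\theta$. Put $T^*=\widehat T/N$. By Gallagher's theorem, $\beta\mapsto\widehat\theta\beta$ is a bijection $\Irr(T^*)\to\Irr(\widehat T|\theta)$. By (B2), the $\ell$-blocks of $T=\widehat T/Z$ are $\ell$-blocks of $\widehat T$. So it suffices to show that this bijection respects $\ell$-blocks.

Let $R$ be a sufficiently large complete discrete valuation ring of characteristic $0$ and residue characteristic $\ell$. Let $d=\theta(1)$, and let $\rho:R\widehat T\to M_d(R)$ afford $\widehat\theta$. As $\theta$ has defect zero, its central idempotent $e$ lies in $RN$, and $\rho$ maps $RNe$ isomorphically onto $M_d(R)$. The algebra homomorphism
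\[
R\widehat Te\longrightarrow M_d(R)\otimes_RRT^*,\qquad ge\longmapsto\rho(g)\otimes gN,
\]
has $M_d(R)\otimes1$ in its image, and is therefore surjective. Both sides are $R$-free of rank $d^2|T^*|$, so it is an isomorphism. Under it, the representation $\mathrm{id}\otimes\beta$ corresponds to $\widehat\theta\beta$, and the result follows.
\end{proof}

\begin{thm}\label{thm:reduction}
Suppose that $\cX\subseteq\Irr(G)$ is both a $p$-block and a $q$-block of $G$, and that $|\cX|>1$. Then there is a $\{p,q\}$-critical group $L$ such that $L/\zent L$ is isomorphic to a section of $G$.
\end{thm}

\begin{proof}
We use induction on $|G:\zent G|$.

\smallskip
\textit{Step 1. The Fitting subgroup $\mathbf F(G)$ has order coprime to $pq$.}
\smallskip

Let $Q=\mathbf O_p(G)$. Since $Q$ has only one $p$-block, (B1) shows that every irreducible character of $Q$ lies under some member of $\cX$. The $q$-blocks of $Q$ are single characters. So, by (B1) for the prime $q$, all irreducible characters of $Q$ are $G$-conjugate to $1_Q$. Thus $Q=1$. In the same way, $\mathbf O_q(G)=1$.

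\smallskip

Let $L_1,\dots,L_t$ be the components of $G$, and let $N=\mathbf F(G)L_1\cdots L_t$ be the generalized Fitting subgroup. Each $\zent{L_i}$ lies in $\mathbf F(G)$. By Step 1, $N$ is the quotient of $\mathbf F(G)\times L_1\times\dots\times L_t$ by a central subgroup of order coprime to $pq$. We write $\theta\in\Irr(N)$ as $\theta_0\times\theta_1\times\dots\times\theta_t$ accordingly. For $\ell\in\{p,q\}$, let $b_\ell(\theta_i)$ be the $\ell$-block of $\theta_i$. By (B2), the $\ell$-block of $\theta$ is
\[
\{\theta_0\}\times b_\ell(\theta_1)\times\dots\times b_\ell(\theta_t).
\]
Let $\cY$ be the set of irreducible characters of $N$ that lie under members of $\cX$, and fix $\theta\in\cY$.

\smallskip
\textit{Step 2. We have $[b_p(\theta_i)]=[b_q(\theta_i)]$ for $1\le i\le t$.}
\smallskip

Say that two pairs $(L,b)$ and $(L',b')$, each consisting of a group and one of its blocks, have the same \emph{type} if some isomorphism $L\to L'$ carries $b$ to $b'$. For $\varphi\in\Irr(N)$, let $M(\varphi)$ be the multiset of the types of the $t$ pairs $(L_j,b_q(\varphi_j))$. Then $M(\varphi)$ depends only on the $q$-block of $\varphi$. It is also unchanged by $G$-conjugation, since $G$ permutes the components. By (B1), $M$ is constant on $\cY$.

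Now let $\psi\in b_p(\theta_i)$, and let $\varphi$ be obtained from $\theta$ by replacing the factor $\theta_i$ with $\psi$. Then $\varphi$ is in the $p$-block of $\theta$, so $\varphi\in\cY$ and $M(\varphi)=M(\theta)$. Canceling the $t-1$ common terms, we find that $(L_i,b_q(\psi))$ and $(L_i,b_q(\theta_i))$ have the same type. That is, $\psi\in[b_q(\theta_i)]$. Hence $[b_p(\theta_i)]\subseteq[b_q(\theta_i)]$, and equality follows by exchanging $p$ and $q$.

\smallskip
\textit{Step 3. We may assume that $\theta$ has defect zero for $p$ and for $q$, and that $\zent G<N$.}
\smallskip

If some $L_i$ is $\{p,q\}$-critical, there is nothing to prove. Otherwise, by Steps 1 and 2, every $\theta_i$ has defect zero for both primes, and then so does $\theta$. If $N=\zent G$, then $G=\mathbf C_G(N)\le N$. In this case $|G|$ is coprime to $p$ by Step 1, contrary to $|\cX|>1$.

\smallskip
\textit{Final Step.}
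Let $T$ be the stabilizer of $\theta$ in $G$. It is the stabilizer of the $p$-block $\{\theta\}$ and also of the $q$-block $\{\theta\}$. By the Fong--Reynolds theorem \cite[Theorem 9.14]{Nav}, the Clifford correspondents over $\theta$ of the members of $\cX$ form both a $p$-block and a $q$-block of $T$. By Lemma \ref{lem:fong}, some central extension $T^*$ of $T/N$ has a set of $|\cX|$ characters which is both a $p$-block and a $q$-block. Moreover,
\[
|T^*:\zent{T^*}|\le|T:N|<|G:\zent G|.
\]
Every non-abelian simple section of $T^*$ is isomorphic to a section of $T/N$, so the inductive hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems B and C]
Theorem C is immediate from Theorems \ref{thm:simple} and \ref{thm:reduction}. Suppose that Conjecture A fails for $p$ and $q$, where $q>47$. The same two theorems give a $\{p,q\}$-critical group $L$ such that $S=L/\zent L$ belongs to $\cS$ and $pq$ divides $|S|$. By \cite{Atlas}, either $S$ is the Lyons group and $q=67$, or $S$ is the Monster and $q\in\{59,71\}$. Both groups have trivial Schur multiplier and no outer automorphisms. Hence $L=S$, and $b_p=b_q$ for two blocks of $S$, which have positive defect by Lemma \ref{lem:orbit}.

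In each case a Sylow $q$-subgroup of $S$ has order $q$ and is self-centralizing. By Brauer's first main theorem, $b_q$ is the principal block. Then $1_S\in b_p$, and the principal $p$-block and $q$-block of $S$ coincide. This is impossible, since Conjecture A holds for principal blocks \cite{BNOT}.
\end{proof}

\section{Conjecture A and Quasisimple Groups}\label{sec:simple}

It remains to prove Theorems \ref{thm:simple} and D. We begin with two remarks on a $\{p,q\}$-critical group $L$ with $[b_p]=[b_q]$. By Lemma \ref{lem:orbit}, both blocks have positive defect, and so $pq$ divides $|L/\zent L|$. Also, suppose that $\zent L$ is cyclic, and let $K$ be the kernel of the character of $\zent L$ under $b_p$. Then $K$ is characteristic in $L$, and (B2) shows that $L/K$ is $\{p,q\}$-critical through the same blocks. So when $\zent L$ is cyclic we may restrict our attention to faithful characters.

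\subsection{Conjecture A for Alternating Groups and their Covers}

Equality of blocks in the symmetric groups and their double covers is treated in \cite{OS} and \cite{BO}. We need a statement that allows for automorphisms, and we give a direct proof.

\begin{prop}\label{prop:alt}
If $n\ge7$, then neither $\alt_n$ nor $2.\alt_n$ is $\{p,q\}$-critical.
\end{prop}

\textit{The strategy:} The characters of $\sym_n$ are labeled by the partitions of $n$, and two of them lie in the same $\ell$-block if and only if their labels have the same $\ell$-core. The faithful characters of $2.\sym_n$ are labeled, up to multiplication by the sign character, by the partitions of $n$ into distinct parts. For odd $\ell$, their $\ell$-blocks of positive defect are described in the same way by $\ell$-bar cores, by results of Humphreys and Cabanes. (See \cite{Ols} for all of this.) We call these the \emph{linear case} and the \emph{spin case}. In the spin case $p$ and $q$ are odd, and the words hook and core will mean bar and bar core. We define a function on partitions which is constant on $p$-blocks and invariant under conjugation, and we show that it cannot be constant on a $q$-block of weight at least $2$.

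\smallskip

\textit{Setting notation:} Let $\xi$ be a complex root of unity of order $p$ if $p$ is odd, and of order $4$ if $p=2$. For $x\in\frac12\mathbb Z$, put $\sigma(x)=\xi^{2x}-\xi^{-2x}$. Then $\sigma(x+p)=\sigma(x)=-\sigma(-x)$, and
\begin{equation}\label{eq:sigma}
\sigma(x+q)-\sigma(x)=(\xi^q-\xi^{-q})(\xi^{2x+q}+\xi^{-2x-q}),\qquad\text{where }\xi^q\ne\xi^{-q}.
\end{equation}

In the linear case, the \emph{beads} of $\lambda$ are the numbers $\lambda_i-i+\frac12$ for $i\ge1$, and the \emph{runners} are the $q$ classes of $\frac12+\mathbb Z$ modulo $q$. If $\lambda$ has Frobenius coordinates $(a_1,\dots,a_d\,|\,c_1,\dots,c_d)$, we set
\[
f(\lambda)=\sum_{i\ge1}\bigl(\sigma(\lambda_i-i+\tfrac12)-\sigma(\tfrac12-i)\bigr)=\sum_{i=1}^d\bigl(\sigma(a_i+\tfrac12)+\sigma(c_i+\tfrac12)\bigr).
\]
The first expression shows that $f(\lambda)$ depends only on the $p$-core of $\lambda$. The second shows that conjugate partitions have the same value.

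In the spin case, the beads of $\lambda$ are its parts, together with the integers $-x$ such that $x>0$ is not a part. The runners are the classes of $1,\dots,(q-1)/2$ modulo $q$. We set $f(\lambda)=\sum_i\sigma(\lambda_i)$. Removing a $p$-bar either lowers a part by $p$ or deletes two parts with sum $p$, so again $f(\lambda)$ depends only on the $p$-core.

In both cases, call a bead $x$ on a runner \emph{movable} if $x+q$ is not a bead. Replacing $x$ by $x+q$ (and, in the spin case, the bead $-x-q$ by $-x$) adds a $q$-hook, and it changes $f$ by $\sigma(x+q)-\sigma(x)$. Indeed, in the spin case this move raises the part $x$ by $q$ if $x>0$, inserts the parts $x+q$ and $-x$ if $-q<x<0$, and raises the part $-x-q$ by $q$ if $x<-q$. Finally, the beads of a $q$-core on each runner are of the form $x,x-q,x-2q,\dots$, and in the spin case a $q$-core has no part divisible by $q$.

\begin{proof}[Proof of Proposition \ref{prop:alt}]
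Suppose that $L$ is one of these groups and that $\cY=[b_p]=[b_q]$, with both blocks of positive defect. We may assume that $\cY$ consists of faithful characters if $L=2.\alt_n$. Let $\widehat L$ be $\sym_n$ or $2.\sym_n$, respectively, so that $\widehat L$ induces all automorphisms of $L$. Let $\Lambda$ be the set of labels of the characters of $\widehat L$ over $\cY$.

For $\ell\in\{p,q\}$, these characters are the members of an $\ell$-block of positive defect and of its product with the sign character. Hence there is an $\ell$-core $\kappa_\ell$, with $w_\ell=(n-|\kappa_\ell|)/\ell\ge1$, such that $\Lambda$ consists of all labels with $\ell$-core $\kappa_\ell$ or, in the linear case, the conjugate of $\kappa_\ell$. In particular, $f$ is constant on $\Lambda$.

If $w_\ell=1$, then $|\Lambda|\in\{\ell,2\ell\}$ in the linear case, and $|\Lambda|=(\ell+1)/2$ in the spin case. So $w_p$ and $w_q$ are not both $1$. Exchanging the primes if necessary, we assume that $w=w_q\ge2$.

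Suppose that $\nu$ has $q$-core $\kappa_q$ and weight $w-1$, and that $x$ and $y$ are movable beads of $\nu$. Moving either of them gives a member of $\Lambda$. By \eqref{eq:sigma},
\begin{equation}\label{eq:move}
2x+q\equiv\pm(2y+q)\pmod{o(\xi)}.
\end{equation}
Let $x_j$ be the largest bead of $\kappa_q$ on runner $j$, and put $u_j=2x_j+q$. Let $\nu_j$ be obtained from $\kappa_q$ by moving this bead $w-1$ times. In $\nu_j$, the bead $x_j-q$ is movable, and so is $x_k$ for every other runner $k$. Thus
\begin{equation}\label{eq:runners}
u_j-2q\equiv\pm u_k\pmod{o(\xi)}\qquad\text{whenever }j\ne k.
\end{equation}

(I) Assume that $p=2$. Then we are in the linear case, there are at least three runners, and every $u_j$ is even. So the sign in \eqref{eq:runners} is irrelevant. Using the pairs $(1,3)$ and $(2,3)$ we get $u_1\equiv u_2\pmod4$, and then the pair $(1,2)$ gives $2q\equiv0\pmod4$. This is absurd.

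(II) Assume that $p$ is odd. Fix a runner $j$. Starting from $\kappa_q$, move $x_j$ once, and add $w-2$ further $q$-hooks without touching runner $j$. (Use another runner in the linear case. In the spin case, insert the part $(w-2)q$ if $w>2$.) Now $x_j+q$ and $x_j-q$ are both movable, so $u_j+2q\equiv\pm(u_j-2q)\pmod p$ by \eqref{eq:move}. As $p\nmid4q$, we conclude that $p$ divides $u_j$ for every $j$. If there are at least two runners, then \eqref{eq:runners} gives $p\mid2q$, a contradiction.

We are left with the spin case and $q=3$. Inserting the part $3$ into $\nu_1$ gives a member of $\Lambda$, and changes $f$ by $\sigma(3)-\sigma(0)$. Hence \eqref{eq:move} also holds with $x=x_1-3$ and $y=0$. This says that $-6\equiv\pm3\pmod p$, which is false since $p\ne3$.
\end{proof}

We now turn to the exceptional covers, where Bessenrodt's example appears.

\begin{prop}\label{prop:small}
None of $3.\alt_6$, $6.\alt_6$ and $3.\alt_7$ is $\{p,q\}$-critical through blocks of faithful characters. If $6.\alt_7$ is $\{p,q\}$-critical, then $\{p,q\}=\{5,7\}$.
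\end{prop}

\begin{proof}
Both primes divide $|L/\zent L|$ and neither divides $|\zent L|$. This settles $6.\alt_6$ and $6.\alt_7$. Let $L$ be $3.\alt_6$ or $3.\alt_7$, and assume that $p<q$, so that $q\in\{5,7\}$. A Sylow $q$-subgroup $Q$ of $L$ has order $q$, and $\mathbf C_L(Q)=\zent L\times Q$. Hence, over a faithful $\lambda\in\Irr(\zent L)$, there is exactly one $q$-block $b$ of positive defect. It consists of the characters over $\lambda$ of degree prime to $q$. If $[b]=[b_p]$, then $b=[b_p]\cap\Irr(L|\lambda)$ is a union of $p$-blocks. By (B3), $|L|_p$ divides $s=\sum_{\chi\in b}\chi(1)^2$.

By \cite{Atlas}, the degrees over $\lambda$ are $3,3,6,9,15$ for $3.\alt_6$, and $6,15,15,21,21,24,24$ for $3.\alt_7$. For $3.\alt_6$ we have $(p,q)=(2,5)$ and $s=135$. For $3.\alt_7$, either $(p,q)=(2,5)$ and $s=2070$, or $q=7$, $p\in\{2,5\}$ and $s=1638$. Since $|L|_2=8$, in no case does $|L|_p$ divide $s$.
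\end{proof}

\subsection{Conjecture A for Groups of Lie Type}

Let $\bG$, $F$ and $r$ be as in Theorem D. Write $G=\bG^F$ and $L=G/Z_0$, where $Z_0\le\zent G$, and regard characters of $L$ as characters of $G$. For an $F$-stable maximal torus $\bT$ and $\theta\in\Irr(\bT^F)$, let $R_\bT(\theta)$ be the Deligne--Lusztig character. Its constituents lie over the restriction of $\theta$ to $\zent G$.

If $\chi\in\Irr(G)$ belongs to the Lusztig series $\cE(G,s)$, we write $m(\chi)$ for the order of the semisimple element $s$ of the dual group. Equivalently, $m(\chi)$ is the order of $\theta$ whenever $\chi$ is a constituent of $R_\bT(\theta)$. We need the following results, where $\ell\ne r$ is a prime.
\begin{enumerate}[(L1)]
\item If $\chi$ and $\psi$ lie in the same $\ell$-block of $G$, then $m(\chi)$ and $m(\psi)$ have the same $\ell'$-part. This follows from the theorem of Brou\'e and Michel \cite{BM}; see also \cite[Theorem 9.12]{CE} and \cite{BR}.
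\item We have $m(\chi^\alpha)=m(\chi)$ for $\chi\in\Irr(L)$ and $\alpha\in\Aut(L)$. Indeed, $\alpha$ is induced by a bijective endomorphism of $\bG$ commuting with $F$ \cite[Section 2.5]{GLS}, and such endomorphisms commute with Deligne--Lusztig induction \cite[Section 2]{NTT}.
\item The characteristic function of a semisimple class of $G$ is a linear combination of Deligne--Lusztig characters \cite[Proposition 7.5.5]{Car}.
\item The $r$-blocks of $G$ of positive defect are the sets $\Irr(G|\lambda)\setminus\{\mathrm{St}\}$, where $\lambda\in\Irr(\zent G)$ and $\mathrm{St}$ is the Steinberg character \cite{Hum}.
\end{enumerate}
Every block of $L$ is contained in a block of $G$. So (L1) and (L2) give:
\begin{equation}\label{eq:constant}
\text{if $q\ne r$ and $b_q$ is a $q$-block of $L$, then $m(\chi)_{q'}$ is constant on $[b_q]$.}
\end{equation}

The next result extends to all blocks the choice of characters made in \cite[Theorem 2.1]{NRS}. Part (a) is essentially a theorem of Hiss (see \cite[Theorem 9.12]{CE}).

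\begin{prop}\label{prop:series}
Let $p\ne r$ and let $b$ be a $p$-block of $L$.
\begin{enumerate}[\rm(a)]
\item There is $\chi\in b$ such that $p$ does not divide $m(\chi)$.
\item If $b$ has positive defect, then there is $\chi\in b$ such that $p$ divides $m(\chi)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a class function $\phi$ of $G$, let $\phi_b$ be its orthogonal projection onto the span of $b$. By (B3), if a class function $\phi$ of $L$ vanishes on the $p$-regular elements, or on the $p$-singular elements, then so does $\phi_b$.

Let $\bT$ be an $F$-stable maximal torus, and let $E_\bT$ be the Sylow $p$-subgroup of $\Irr(\bT^F/Z_0)$. Every character of $\bT^F/Z_0$ is of the form $\theta\eta$, where $\theta$ has order prime to $p$ and $\eta\in E_\bT$. Below, $\theta$ and $\eta$ always have this meaning. If $g\in G$ has Jordan decomposition $g=tu$, the character formula \cite[Theorem 7.2.8]{Car} reads
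\[
R_\bT(\theta\eta)(g)=\sum_{h\in G,\ t^h\in\bT}c_h\,\theta(t^h)\eta(t^h),
\]
where the numbers $c_h$ do not depend on $\theta$ or $\eta$. If $gZ_0$ is $p$-regular, then $\eta(t^h)=1$ for all $\eta$. Otherwise $\sum_{\eta\in E_\bT}\eta(t^h)=0$. Projecting onto $b$, we obtain:
\begin{enumerate}[(i)]
\item $R_\bT(\theta\eta)_b$ and $R_\bT(\theta)_b$ agree on the $p$-regular elements of $L$;
\item $\sum_{\eta\in E_\bT}R_\bT(\theta\eta)_b$ vanishes on the $p$-singular elements of $L$.
\end{enumerate}

For a semisimple element $x\in G$, put
\[
\phi_x=\sum_{\chi\in b}\overline{\chi(x)}\,\chi .
\]
Up to a scalar, this is the projection onto $b$ of the characteristic function of the class of $x$. By (L3), it is a linear combination of the functions $R_\bT(\theta\eta)_b$. (Characters of $\bT^F$ that are non-trivial on $Z_0$ do not contribute.)

Since $\phi_1(1)\ne0$, some $R_\bT(\theta\eta)_b$ is non-zero at $1$. By (i) we have $R_\bT(\theta)_b\ne0$, and (a) follows.

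For (b), suppose that $m(\chi)$ is prime to $p$ for all $\chi\in b$. Then $R_\bT(\theta\eta)_b=0$ whenever $\eta\ne1$. By (ii), every $R_\bT(\theta)_b$ vanishes on the $p$-singular elements of $L$, and therefore so does every $\phi_x$. If $x$ is a $p$-element of $G$ outside $Z_0$, we get
\[
\sum_{\chi\in b}|\chi(x)|^2=\phi_x(x)=0.
\]
So the characters in $b$ vanish on all non-trivial $p$-elements of $L$, and $b$ has defect zero.
\end{proof}

We can now prove a stronger form of Theorem D.

\begin{prop}\label{prop:lie}
Let $b_p$ be a $p$-block of $L$ of positive defect, and let $b_q$ be a $q$-block of $L$. If $b_p\subseteq[b_q]$, then $q=r$. In particular, $L$ is not $\{p,q\}$-critical.
\end{prop}

\begin{proof}
Suppose that $q\ne r$. If also $p\ne r$, then $m(\chi)_p$ is constant on $b_p$ by \eqref{eq:constant}, which contradicts Proposition \ref{prop:series}. So $p=r$. As $r\nmid|\zent G|$, (L4) and (B2) give $b_p=\Irr(G|\lambda)\setminus\{\mathrm{St}\}$ for some $\lambda\in\Irr(\zent G/Z_0)$. Let $S=G/\zent G$.

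We claim that every prime divisor $\ell$ of $|S|$ other than $q$ and $r$ divides the order $o(\lambda)$. Suppose not. A non-central $\ell$-element of $G$ lies in an $F$-stable maximal torus $\bT$, and then $\ell$ divides $|\bT^F:\zent G|$. Hence $\lambda$ has extensions $\theta_1$ and $\theta_2$ to $\bT^F$ such that $\ell\nmid o(\theta_1)$ and $\ell\mid o(\theta_2)$. Each $R_\bT(\theta_i)$ has a constituent $\chi_i\ne\mathrm{St}$: take $1_G$ if $\theta_i=1$, and any constituent otherwise. Then $\chi_1,\chi_2\in b_p$, while $\ell$ divides $m(\chi_2)$ but not $m(\chi_1)$. This contradicts \eqref{eq:constant} and proves the claim.

Assume first that $o(\lambda)$ has two different prime divisors. Then $G$ is $\SL_n(k)$ or $\SU_n(k)$ with $n\ge6$, and $o(\lambda)$ divides $k-\epsilon$, where $\epsilon=1$ or $-1$, respectively. In particular, $k\ge5$. The number $k^2+\epsilon k+1$ is greater than $3$ and is not divisible by $9$, so it has a prime divisor $\ell_1\ne3$. Also, $k^2+1$ has an odd prime divisor $\ell_2$. The primes $\ell_1$ and $\ell_2$ are distinct, they divide $|S|$, and they divide neither $k$ nor $k-\epsilon$. By the claim both are equal to $q$, which is absurd.

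Therefore $o(\lambda)$ is a prime power. By the claim and Burnside's theorem, $|S|$ has exactly three prime divisors, namely $r$, $q$ and the prime dividing $o(\lambda)>1$. The simple groups with three prime divisors are
\[
\alt_5,\quad\alt_6,\quad\PSL_2(7),\quad\PSL_2(8),\quad\PSL_2(17),\quad\PSL_3(3),\quad\PSU_3(3),\quad\PSU_4(2)
\]
(by \cite{Her} and the Classification). Since $\zent G\ne1$, we have $L=G$, the character $\lambda$ is faithful of order $2$, and $G$ and $q$ appear in the following table. The last row gives the degree of a faithful irreducible character of $G$, from \cite{Atlas}.
\[
\begin{array}{c|ccccc}
G&\SL_2(5)&\SL_2(7)&\SL_2(9)&\SL_2(17)&\Sp_4(3)\\ \hline
q&3&3&5&3&5\\
\chi(1)&6&6&10&18&20
\end{array}
\]
In each case $\chi\in b_p$ has $q$-defect zero. So all characters in $[b_q]$ have $q$-defect zero, and hence so do all characters over $\lambda$. But the squares of their degrees add up to $|G|/2$, which is not divisible by $|G|_q^2$. This contradiction shows that $q=r$.

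Finally, if $L$ were $\{p,q\}$-critical, both blocks would have positive defect. Applying the first part in both directions would give $p=r=q$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:simple} and D]
Theorem D is contained in Proposition \ref{prop:lie}. Let $L$ be $\{p,q\}$-critical and let $S=L/\zent L$. We have seen that $pq$ divides $|S|$. Assume that $S\notin\cS$.

If $S$ is not alternating, then it is of Lie type. By the list of Schur multipliers \cite[Section 6.1]{GLS}, $L$ is a central quotient of a group $\bG^F$ as in Theorem D. (Here we view $\PSL_3(2)$ as $\PSL_2(7)$, and $\PSU_4(2)$ as $\PSp_4(3)$.) This is excluded by Proposition \ref{prop:lie}.

So $S=\alt_n$, and $\zent L$ is cyclic. No group $\alt_n$ or $2.\alt_n$ is $\{p,q\}$-critical. For $n\ge7$ this is Proposition \ref{prop:alt}. For $n\in\{5,6\}$ it follows from Proposition \ref{prop:lie}, as these groups are quotients of $\SL_2(5)$ and $\SL_2(9)$. The only other covers are $3.\alt_6$, $6.\alt_6$, $3.\alt_7$ and $6.\alt_7$. By Proposition \ref{prop:small} and the remarks that open this section, we conclude that $L\cong6.\alt_7$ and $\{p,q\}=\{5,7\}$.
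\end{proof}

\end{document}
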